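\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tw}{\operatorname{Tw}}

\begin{document}

\title[Circuit potentials and products of arcs]{Mirror symmetry for elementary birational cobordisms via products of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr computed the Fukaya--Seidel category of a circuit potential and deduced homological mirror symmetry for elementary birational cobordisms. We give a shorter proof of his theorem. The pair of pants contains open sets which are products of thrice-punctured spheres, and in them the thimbles are products of arcs. Each morphism and each composition can be computed in one of these open sets, so no induction on the dimension is needed.
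\end{abstract}

\maketitle

\section{Introduction}

Homological mirror symmetry predicts that the derived category of a toric Fano stack is the Fukaya--Seidel category of a Laurent polynomial. For weighted projective planes this was proved by Auroux, Katzarkov and Orlov \cite{ako}, and for projective spaces by Futaki and Ueda \cite{fu}. Diemer, Katzarkov and Kerr \cite{dkk} proposed to treat the general case one birational step at a time. The basic step is an elementary birational cobordism: a weighted projective space, a weighted blow-up of a point, or a stacky flip. It is encoded by an integer vector $\ba$ and contributes a semi-orthogonal component $\cT^B_\ba$ to the derived category. Its mirror is the monomial $\prod Z_i^{a_i}$ on the pair of pants $\{\sum Z_i=0\}$.

Kerr \cite[Theorem~3]{kerr} showed that the directed category of vanishing cycles of this function is governed by a graded-symmetric algebra on generators $v_0,\dots,v_{d+1}$, and deduced that its Fukaya--Seidel category $\cT^A_\ba$ is equivalent to $\cT^B_\ba$. His proof is an induction on the dimension. It uses Lefschetz bifibrations, matching cycles, Koszul duality, and a count of triangles that cross a deleted divisor, for which auxiliary invariants $\kappa$ are carried through the induction. We know of no other proof in this generality. The same cobordisms are studied with constructible sheaves, in place of vanishing cycles, in \cite{zhou}.

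This paper proves Kerr's theorem (Theorem~\ref{thm:A}) without those tools. Choose one positive and one negative entry of $\ba$. The substitution that turns Dirichlet's integral into a product of beta integrals then gives a chart in which the potential, the volume form and the thimbles are products of one-dimensional ones. In this chart, the monomials that avoid the two chosen variables are tuples of intersection points of arcs, and they multiply factor by factor. The key observation is that \emph{every monomial in the range of the theorem avoids some positive and some negative variable}. So by varying the chart we see the whole algebra, and we never count a triangle that leaves a chart.

Several ingredients come from earlier work. Our chart is an iteration of Kerr's splitting of an open part of the pair of pants \cite[Proposition~8]{kerr}, which we derive directly. That thimbles of a sum of potentials are products is the Thom--Sebastiani principle; for Fukaya--Seidel categories see \cite[Conjecture~1.3]{ako} and \cite{fubp}. Grading Floer complexes by first homology in order to control higher products is a standard device, used for the pair of pants in \cite{sheridan}. The sphere in Lemma~\ref{lem:neg} is an explicit counterpart of Sheridan's immersed sphere \cite{sheridan}, which is treated as a vanishing cycle in \cite{nu}. We build it from the classical steepest descent contour for Hankel's integral.

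Section~\ref{sec:B} introduces the algebra and recalls the $B$-model. Sections~\ref{sec:fs} and~\ref{sec:circuit} set up the $A$-model and state the theorem. Section~\ref{sec:one} treats arcs, and Section~\ref{sec:charts} computes the Floer cohomology algebra in all dimensions. Section~\ref{sec:min} puts the vanishing cycles in minimal position, and Section~\ref{sec:proof} completes the proof. No result of \cite{kerr} is assumed.

\section{$B$-model}\label{sec:B}

\subsection{Categorical preliminaries}

Let $d\ge1$ and let $\ba=(a_0,\dots,a_{d+1})$ be a vector of non-zero integers with sum zero. We order it so that $a_i>0$ exactly for $i\le p$, and call these indices \textbf{positive} and the others \textbf{negative}. The volume of $\ba$ is $V=a_0+\dots+a_p$. Fix also integers $\nu_0,\dots,\nu_{d+1}$ with sum $1$.

Let $R$ be the tensor product of the polynomial ring on the $v_i$ with $i\le p$ and the exterior algebra on the $v_i$ with $i>p$. The generator $v_i$ has weight $|a_i|$, and
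\begin{equation}\label{eq:deg}
\deg v_i=\begin{cases}2\nu_i&\text{if } a_i>0,\\ 1-2\nu_i&\text{if } a_i<0.\end{cases}
\end{equation}
Write $R_k$ for the part of weight $k$. The directed category $\cC_{\ba,\nu,n}$ has objects $R(0),\dots,R(n-1)$ and morphisms $\hom(R(j),R(k))=R_{k-j}$. Composition is multiplication, and all other $A_\infty$-operations vanish. We work over $\Z$, and extend scalars to $\C$ when comparing with coherent sheaves.

Let $g_i$ be the image of $\operatorname{sgn}(a_i)e_i$ in $\Z^{d+2}/\Z(1,\dots,1)$. The \textbf{weight} of an element of this group is its pairing with $\ba$, so $g_i$ has weight $|a_i|$. The \textbf{class} of the monomial $\prod v_i^{m_i}$ is $\sum m_ig_i$.

\begin{lemma}\label{lem:omit}
Suppose that all $m_i\ge0$ and that $m=\sum m_ig_i$ has weight less than $V$. Then $m_i=0$ for some positive and for some negative index, and the $m_i$ are determined by $m$.
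\end{lemma}

\begin{proof}
The relations among the $g_i$ are generated by $\sum_{i\le p}g_i=\sum_{i>p}g_i$. Both sides have weight $V$, so the sum $\sum m_ig_i$ contains neither of them.
\end{proof}

\subsection{Birational cobordisms}

Let $\C^*$ act on $\C^{d+1}$ with weights $a_0,\dots,a_d$. Let $X_+$ and $X_-$ be the quotient stacks of the open sets on which some coordinate of positive, respectively negative, weight is non-zero. The coordinates $z_{p+1},\dots,z_d$ cut out the weighted projective stack $Y=\PP(a_0,\dots,a_p)$ in $X_+$. Put $\mu=-a_{d+1}\le V$. By \cite[Theorem~1]{bfk} there is a semi-orthogonal decomposition
\[
D^b(X_+)=\langle \cO_Y,\dots,\cO_Y(\mu-1),\,D^b(X_-)\rangle .
\]
The category $\cT^B_\ba$ is generated by the first $\mu$ terms. Put $\nu^\circ=(0,\dots,0,1)$. The following is \cite[Theorem~2]{kerr}, and we include the usual Koszul argument.

\begin{theorem}\label{thm:B}
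There is an equivalence $\cT^B_\ba\cong\Tw\cC_{\ba,\nu^\circ,\mu}$.
\end{theorem}

\begin{proof}
Resolve $\cO_Y$ by the Koszul complex $\mathcal K$ of $z_{p+1},\dots,z_d$. Let $v_i$ act on $\mathcal K$ as multiplication by $z_i$ if $i\le p$, and as the $i$-th contraction if $p<i\le d$. These operators are closed and graded commute. Since $v_{d+1}$ has weight $\mu$, it does not occur in $\cC_{\ba,\nu^\circ,\mu}$, so we obtain a DG functor $R(k)\mapsto\mathcal K(k)$. For $0\le j,k<\mu$,
\[
\operatorname{RHom}(\mathcal K(j),\mathcal K(k))\simeq\bigoplus_{I\subset\{p+1,\dots,d\}}R\Gamma\Bigl(Y,\cO\bigl(k-j+\textstyle\sum_{i\in I}a_i\bigr)\Bigr)[-|I|].
\]
Every twist here exceeds $-V$, so its cohomology consists of the polynomials of that weight in $z_0,\dots,z_p$. Hence the functor is cohomologically fully faithful.
\end{proof}

\section{$A$-model}

\subsection{Fukaya--Seidel categories over $\C^*$}\label{sec:fs}

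Let $E$ be a Stein manifold with a holomorphic volume form $\eta$. Let $W:E\to\C^*$ be holomorphic with a single critical point $x$, which is non-degenerate and has $W(x)=1$. Fix an exhausting K\"ahler potential $\varphi_0$ for which symplectic parallel transport exists along all paths in $\C^*\setminus\{1\}$. We call a K\"ahler potential $\varphi$ \textbf{admissible} if $\varphi-\varphi_0$ has compact support. Admissible potentials form a convex set, and parallel transport exists for each of them.

\begin{lemma}\label{lem:pot}
Let $\psi$ be a smooth plurisubharmonic function on $E$ which is strictly plurisubharmonic on an open set $U$, and let $K\subset U$ be compact. Then some admissible potential equals $\epsilon\psi+\mathrm{const}$ near $K$, with $\epsilon>0$.
\end{lemma}

\begin{proof}
Let $\chi$ have compact support in $U$ and equal $1$ near $K$. For small $\epsilon_1>0$, the function $\psi_1=\psi+\epsilon_1(1-\chi)\varphi_0$ is strictly plurisubharmonic on $E$. Take $N>\max_K\varphi_0$ and a smooth convex function $h$ which is constant on $(-\infty,N]$ and is the identity on $[N+1,\infty)$. Let $\chi_1$ have compact support and equal $1$ on $\{\varphi_0\le N+1\}$. Then $h(\varphi_0)+\epsilon\chi_1\psi_1$ works for small $\epsilon$.
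\end{proof}

Let $\HH=\{\Re c<0\}$. For $c\in\HH$, let $T(c)$ be the thimble over the path $s\mapsto e^{sc}$, $0\le s\le1$, and let $L(c)\subset W^{-1}(e^c)$ be its boundary. Both depend smoothly on $(c,\varphi)$. A Lagrangian lying over a path is tangent to the horizontal lifts of the path. Therefore \emph{any Lagrangian ball through $x$ which lies over the path, with boundary its fiber over the endpoint, is the thimble}; compare \cite[Section~16]{seidel}.

Choose a grading and a Spin structure on one thimble, and extend them to all $(c,\varphi)$ by continuity. They induce brane structures on the $L(c)$, graded with respect to $\eta/d\log W$. Fix a real $c_0<0$ and put $c_k=c_0+2\pi ik$. Using $\varphi_0$, we get vanishing cycles $L(c_0),\dots,L(c_{n-1})$ in the fiber $W^{-1}(e^{c_0})$. A \textbf{Hamiltonian representative basis} is a sequence of branes $L_0,\dots,L_{n-1}$ Hamiltonian isotopic to these. The twisted complexes over the directed subcategory on such a basis form the $n$-unfolded Fukaya--Seidel category of \cite{kerr}.

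If we vary $c_0$ and $\varphi$, parallel transport and Moser's theorem identify the fibers by exact symplectomorphisms, and the vanishing cycles move by exact isotopies. Thus the vanishing cycles for any $c_0$ and any admissible $\varphi$ give a Hamiltonian representative basis for the original choice.

Let $k>0$. The \textbf{loop} of a point $y\in L(c)\cap L(c+2\pi ik)$ runs from $x$ to $y$ in $T(c+2\pi ik)$ and returns in $T(c)$. The \textbf{class} of $y$ is the class of this loop in $H_1(E)$; the winding number of $W$ along it is $k$. Classes are carried along by isotopies, and they add under all $A_\infty$-operations, since the boundary of a polygon is null-homologous.

We use Floer theory as in \cite{seidel}, with almost complex structures that are standard outside a compact set. By the maximum principle, everything then takes place in a Liouville subdomain of the fiber. We need three standard facts.

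\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} A transverse intersection point $y$ contributes an orientation group $o(y)\cong\Z$ to the Floer complex. In a smooth family of Liouville domains and exact branes, the Floer cohomology groups form local systems, compatibly with products. If the branes stay transverse and meet in just one point $y$ of a given class, then the summand of that class is the local system $o(y)$.
\item\label{F2} A triangle with inputs $y_1,y_2$, output $y_0$ and invertible linearized operator contributes an isomorphism $o(y_2)\otimes o(y_1)\to o(y_0)$ to the product. For a direct sum, and hence for an extension, of linear problems with oriented Spin boundary conditions, degrees add, and the orientation groups and these isomorphisms are tensored with the Koszul sign rule. See \cite[Sections~11--12]{seidel}, and \cite{amorim} for products of Lagrangians.
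\item\label{F3} A Cauchy--Riemann operator of rank one and index zero on a disc with boundary punctures is invertible \cite[Sections~11 and~13]{seidel}.
\end{enumerate}

The pairs $(c,\varphi)$ form a convex set. So by \ref{F1} the groups
\[
A_k=HF^*\bigl(L(c),L(c+2\pi ik)\bigr),\qquad k>0,
\]
are canonically independent of $(c,\varphi)$. With $A_0=\Z$ they form an associative algebra $A$, which is graded by degree and by class. We write $A[m]$ for the summand of class $m$. The cohomology of the directed subcategory has morphism spaces $A_{k-j}$, with composition given by the product of $A$.

\subsection{Circuit LG models}\label{sec:circuit}

From now on
\[
E=\Bigl\{[Z]\in\PP^{d+1}:\ \sum Z_i=0,\ \text{all }Z_i\ne0\Bigr\},\qquad W=\prod_{i=0}^{d+1}(Z_i/a_i)^{a_i}.
\]
This is the circuit potential, scaled to have critical value $1$. Its only critical point is $x=[\ba]$, which is non-degenerate by \eqref{eq:split} below. Let $\eta$ be a rational volume form on the closure $\bar E\cong\PP^d$ with divisor $\sum(\nu_i-1)\{Z_i=0\}$. The winding numbers of the $Z_i$ identify $H_1(E)$ with $\Z^{d+2}/\Z(1,\dots,1)$, and the winding number of $W$ is the weight.

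Any $\varphi_0$ as in Section~\ref{sec:fs} may be used. An example is $\sum_{i<j}(\log|Z_i/Z_j|)^2$. Its metric is complete, and $|d\log W|$ is proportional to the distance from $\ba$ to the line $\C Z$. This is bounded below away from $x$, so parallel transport exists.

Write $\cA_{\ba,\nu,n}$ for the directed subcategory on a Hamiltonian representative basis, and put $\cT^A_\ba=\Tw\cA_{\ba,\nu^\circ,\mu}$.

We also recall Kerr's invariants $\kappa$. For a positive index $j$, let $E_j\subset\bar E$ be the affine open set where $Z_i\ne0$ for all $i\ne j$. Let $S$ be the closed unit disc with the point $1$ removed. Consider holomorphic maps
\begin{equation}\label{eq:section}
u:S\to E_j,\qquad W(u(z))=e^{c_0}z^{a_j},
\end{equation}
whose boundary values lie on the parallel transports of $L_0$ around the circle, and which converge at the puncture to a generator $y$ of $CF^*(L_0,L_{a_j})$. They are sections of the normalized pullback of $W$, which is smooth over the disc. The signed count of the isolated ones, after perturbation, is $\kappa^j(y)$.

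The sum $\sum_y\kappa^j(y)\,y$ is a cocycle. By the usual cobordism argument, its class in $A_{a_j}$ is unchanged if we deform $\varphi$ or move the boundary condition by a fiberwise Hamiltonian isotopy. The added divisor does not affect compactness: the maximum principle bounds $u$, and if the complex structure is kept standard near $z=0$, Cauchy's estimates bound its derivatives there.

\begin{theorem}[Kerr]\label{thm:A}
Let $n\le V$. There is a pairwise transverse Hamiltonian representative basis $L_0,\dots,L_{n-1}$ and a strict isomorphism of $A_\infty$-categories $\Xi:\cC_{\ba,\nu,n}\to\cA_{\ba,\nu,n}$ such that
\begin{enumerate}[label=(\roman*)]
\item $\Xi(R(k))=L_k$;
\item $\Xi$ takes the monomials to the basis of (oriented) intersection points;
\item if $j$ is positive, $a_j<n$, and $v$ is a monomial of weight $a_j$, then $\kappa^j(\Xi(v))$ is $1$ for $v=v_j$ and $0$ otherwise.
\end{enumerate}
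\end{theorem}

Together with Theorem~\ref{thm:B}, this gives mirror symmetry.

\begin{corollary}\label{cor:hms}
There is an equivalence $\cT^A_\ba\cong\cT^B_\ba$.
\end{corollary}

\begin{remark}
The statement printed in \cite{kerr} differs in two respects. First, it assumes $n<V$. We include $n=V$, which is the case needed when $p=d$ and $\cT^B_\ba=D^b(\PP(a_0,\dots,a_d))$. Second, the volume form there is indexed by $\nu-\nu^\circ$, and an odd generator is assigned the degree $1+2(\nu-\nu^\circ)_i$. The index computation in Proposition~\ref{prop:arcs} shows that this must be read as in \eqref{eq:deg}. The two formulas agree on all generators that occur in Corollary~\ref{cor:hms}.
\end{remark}

\subsection{One-dimensional case}\label{sec:one}

Let $P=\C\setminus\{0,1\}$. Take integers $a\ne0$ and $\sigma>0$ with $a+\sigma>0$. In this subsection $\nu$ and $\nu'$ are arbitrary integers. We equip $P$ with the function and volume form
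\[
w(t)=\mathrm{const}\cdot t^a(1-t)^\sigma,\qquad t^{\nu-1}(1-t)^{\nu'-1}dt,
\]
where $w=1$ at the critical point $x=a/(a+\sigma)$. For $c\in\HH$, the two lifts from $x$ of the spiral $e^{sc}$, $s\ge0$, form a smooth arc $\gamma(c)$. On it, $s$ is a proper Morse function whose only critical point is the minimum $x$. We grade these arcs continuously in $c$. We write $c\prec c'$ if $\pi/2<\arg c'<\arg c<3\pi/2$, so that $c_0\prec c_1\prec\cdots$.

The map $w:\PP^1\to\PP^1$ is branched only over $0,1,\infty$. So the complement of the curve $|w|=1$ consists of three discs, centered at $t=0,1,\infty$, and on each of them $w$ is a power of a coordinate. The curve has a single node, at $x$, and is therefore a figure eight. Its lobes bound the discs around the two zeros $0,1$ if $a>0$, and the discs around the two poles $0,\infty$ if $a<0$. Let $\lambda$ be the lobe around $0$ and $\lambda'$ the other lobe, both oriented by increasing $\arg w$. Call the following \textbf{words}:
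\begin{itemize}
\item if $a>0$, the powers $\lambda^j$ and $\lambda'^{\,j}$;
\item if $a<0$, the strings in which $\lambda$ and $\lambda'$ alternate.
\end{itemize}
In both cases the empty word $\lambda^0$ is included.

\begin{proposition}\label{prop:arcs}
Let $c\prec c'\prec c''$.
\begin{enumerate}[label=(\roman*)]
\item The arcs $\gamma(c)$ and $\gamma(c')$ are transverse. Their intersection points correspond bijectively to words, and the loop of a point is homotopic to its word.
\item If $\lambda^{j_1+j_2}$ is a word, there is exactly one holomorphic triangle with sides on $\gamma(c),\gamma(c'),\gamma(c'')$, inputs $\lambda^{j_1},\lambda^{j_2}$ and output $\lambda^{j_1+j_2}$. Its linearized operator is invertible.
\item These triangles make $B=\bigoplus_j o(\lambda^j)$, summed over the words $\lambda^j$, a polynomial ring on one generator of degree $2\nu$ if $a>0$, and an exterior algebra on one generator of degree $1-2\nu$ if $a<0$.
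\end{enumerate}
\end{proposition}

\begin{proof}
(i) The function $\log w$ identifies the universal cover of each component of $\{0<|w|<1\}$ with $\HH$. The boundary $i\R$ maps to the figure eight. Call its points over $x$ \emph{marked}. Up to deck transformations, the upward segments between distinct marked points spell each non-empty word exactly once. The arc $\gamma(c)$ lifts to the rays of direction $c$ from the marked points. A ray of direction $c'$ from $\zeta'$ meets a ray of direction $c$ from $\zeta$ inside $\HH$ exactly when $\zeta$ lies above $\zeta'$. They then cross once, and the loop of the crossing is homotopic to the segment from $\zeta'$ to $\zeta$. The remaining intersection point is $x$, where the arcs cross at half the angle between $c$ and $c'$.

(ii) Take marked points $\zeta'',\zeta',\zeta$ such that the upward segments between them spell $\lambda^{j_2}$ and $\lambda^{j_1}$. The rays from them, of directions $c'',c',c$, bound a Euclidean triangle, possibly reduced to a point. Since the directions turn clockwise, the sides of directions $c,c',c''$ occur in counterclockwise order. The Riemann map onto this triangle, or the constant map, projects to a triangle in $P$ as required.

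For any triangle $u$ with the given corners, a branch of $\log w\circ u$ has the same vertices, and its sides lie on the same lines. By the argument principle it is the same Riemann map or constant. This determines $u$, because $w$ is unbranched over $0<|w|<1$. A convex triangle has index zero, and so does a constant triangle on three lines turning clockwise by less than $\pi$. Now apply \ref{F3}.

(iii) The groups $o(\lambda^j)$ and the products between them vary continuously with the directions, so they are independent of the directions. They are Floer products of arcs, and the differential vanishes on these points because each is alone in its class. Hence they are associative. Each product in (ii) is an isomorphism. So $o(x)$ has a unique generator $e$ with $e^2=e$. Left and right multiplication by $e$ are idempotent isomorphisms, so $e$ is a unit. The algebra $B$ is generated by $o(\lambda)$, freely if $a>0$ and with square zero if $a<0$.

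It remains to find the degree of the point $\lambda$. Let $\alpha,\alpha'$ be the gradings of $\gamma(c),\gamma(c')$, that is, the phases of the volume form divided by $\pi$. Put $\Delta=(\arg c-\arg c')/\pi$. The degree of an intersection point is $\lfloor\alpha'-\alpha\rfloor+1$ \cite[Section~13]{seidel}. At $x$ we have $\alpha'-\alpha=-\Delta/2$, so $x$ has degree $0$. At $\lambda$ we have $\alpha'-\alpha=\deg\lambda-\Delta$. The gradings therefore change by a total of $\deg\lambda-\Delta/2$ along the two sides of the loop of $\lambda$.

Now take $c=\bar c'$ and let $\Delta\to1$. The loop converges to the lobe $\lambda$, a simple closed curve with one right-angled corner, which encloses $0$ but not $1$. Its tangent turns by $\pm3\pi/2$ and $\arg t^{\nu-1}$ changes by $\pm2\pi(\nu-1)$, where $\pm$ is the sign of $a$. Hence $\deg\lambda-\frac12=\pm(2\nu-\frac12)$.
\end{proof}

\subsection{Product charts}\label{sec:charts}

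Put $S_r=Z_0+\dots+Z_r$ and $\sigma_r=a_0+\dots+a_r$. Then $S_d=-Z_{d+1}$, and $\sigma_r>0$ for $0\le r\le d$. On the open set $U=\{S_1\cdots S_{d-1}\ne0\}\subset E$, define
\[
t_r=Z_r/S_r,\qquad\text{so that}\qquad 1-t_r=S_{r-1}/S_r\qquad(1\le r\le d).
\]
These coordinates identify $U$ with $P^d$. Indeed, if we normalize $S_d=1$ and put $t_0=1$, the inverse is
\begin{equation}\label{eq:inverse}
S_r=\prod_{l>r}(1-t_l),\qquad Z_r=t_rS_r .
\end{equation}
The Jacobian of $(Z_1,\dots,Z_d)$ with respect to $(t_1,\dots,t_d)$ is $\prod_{r\ge1}S_r$. So, up to constant factors,
\begin{equation}\label{eq:split}
W=\prod_{r=1}^d t_r^{a_r}(1-t_r)^{\sigma_{r-1}},\qquad
\eta=\bigwedge_{r=1}^d t_r^{\nu_r-1}(1-t_r)^{\nu_0+\dots+\nu_{r-1}-1}dt_r .
\end{equation}
Each factor is of the kind treated in Section~\ref{sec:one}, and we mark its data with a subscript $r$. Thus $W=\prod w_r$. By \eqref{eq:inverse}, the lobes have the following classes in $H_1(E)$:
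\begin{equation}\label{eq:lobes}
[\lambda_r]=g_r,\qquad
[\lambda'_r]=\begin{cases}g_0+\dots+g_{r-1}&\text{if }r\le p,\\ g_{r+1}+\dots+g_{d+1}&\text{if }r>p.\end{cases}
\end{equation}

The function $\psi=\sum_r|S_r/Z_r|^2$ is plurisubharmonic on $E$. On $U$ it equals $\sum_r|t_r|^{-2}$, the potential of a product K\"ahler form. For this form, the set
\begin{equation}\label{eq:thimble}
\Bigl\{(y_r)\in\prod_r\gamma_r(c):\ \sum_r s(y_r)\le1\Bigr\}
\end{equation}
is a Lagrangian ball over the path $e^{sc}$. By Lemma~\ref{lem:pot}, there is an admissible potential for which \eqref{eq:thimble} is the thimble $T(c)$ for all $c$ in the segment $[c_0,c_V]$. We call it the \textbf{product potential}. We may take the brane structures to be products too.

Write $A_{<V}$ for the quotient of $A$ by its part of weight at least $V$, and likewise for other algebras.

\begin{proposition}\label{prop:chart}
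Let $m$ be a class of weight less than $V$. Then $A[m]=0$ unless $m$ is a non-negative combination of the $g_i$. The summands $A[m]$ for which this combination omits $g_0$ and $g_{d+1}$ form a subalgebra of $A_{<V}$ isomorphic to the graded tensor product $(B_1\otimes\dots\otimes B_d)_{<V}$. The generator of $B_r$ has class $g_r$.
\end{proposition}

\begin{proof}
We use the product potential.

\emph{Generators.} Let $0<k<V$ and $c'=c+2\pi ik$, with $c,c'\in[c_0,c_V]$. At a point $y_r\in\gamma_r(c)\cap\gamma_r(c')$, the parameter $s$ is the same on both arcs, since it is determined by $|w_r|$. The winding number of $w_r$ along the word of $y_r$ is $ks$. So by \eqref{eq:thimble}, the points of $L(c)\cap L(c')$ are the tuples of words of total weight $k$. They are transverse intersections, because the products of arcs are transverse.

By \eqref{eq:lobes}, the class of each tuple is a non-negative combination of the $g_i$. This combination is unique by Lemma~\ref{lem:omit}, and it contains $g_0$ or $g_{d+1}$ as soon as some $\lambda'_r$ occurs. Hence the only possible point of class $m=m_1g_1+\dots+m_dg_d$ is
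\[
y_m=(\lambda_1^{m_1},\dots,\lambda_d^{m_d}).
\]
It exists exactly when $m_r\le1$ for all negative $r$.

\emph{Triangles.} Let $m'$, $m''$ and $m=m'+m''$ be classes for which these points exist. Let $u$ be a holomorphic triangle in the fiber with inputs $y_{m'},y_{m''}$ and output $y_m$. Its boundary lies in $U$. It is null-homologous there, since the words of the two inputs add up to the word of the output in each factor. By the argument principle, the holomorphic functions $(S_r/Z_{d+1})\circ u$ have no zeros. So $u$ lies in $U$, and its components are the triangles of Proposition~\ref{prop:arcs}(ii).

Conversely, let $u$ be the tuple of those triangles. Each of its sides joins two points where $\sum s(y_r)=1$. So $\log W\circ u$ maps each side to a closed path in a line, and is constant by the argument principle. Thus $u$ lies in the fiber, with boundary on the vanishing cycles. There is therefore exactly one triangle.

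\emph{Regularity, degrees and signs.} The linearized operator of $u$ in $U$, with boundary conditions on the products of arcs, is a direct sum of $d$ invertible operators. The map $d\log W$ also presents it as an extension. The subproblem is the linearized operator in the fiber. The quotient is the constant triangle in $\C$ on three lines turning clockwise. As for the constant triangle at $x$ in Proposition~\ref{prop:arcs}, the quotient operator is invertible, and its corners have degree $0$ and canonical generators with $e\cdot e=e$.

Hence $u$ is regular in the fiber. By \ref{F2} we have $o(y_m)=\bigotimes_r o(\lambda_r^{m_r})$, and $u$ induces the product of $B_1\otimes\dots\otimes B_d$. Triangles cannot break, as each of the three classes contains only one generator. So the standard complex structure computes the Floer product. All these identifications are continuous in $c$, so by \ref{F1} they agree with those used to define $A$.
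\end{proof}

\begin{corollary}\label{cor:algebra}
For each $i$ with $|a_i|<V$, the group $A[g_i]$ is free of rank one. Any choice of generators $v_i\in A[g_i]$ defines an isomorphism $R_{<V}\cong A_{<V}$ which preserves classes and degrees.
\end{corollary}

\begin{proof}
We may reorder the positive indices, and the negative indices, without changing $A$. So Proposition~\ref{prop:chart} holds with any positive index in the role of $0$ and any negative index in the role of $d+1$. By Lemma~\ref{lem:omit}, every non-negative combination of weight less than $V$ is covered by one of these choices.

In particular $A[g_i]\cong\Z$ in the degree \eqref{eq:deg}, and $v_i$ agrees up to sign with the generator given by each chart that covers $g_i$. Each defining relation of $R$ of weight less than $V$ is homogeneous for classes and is insensitive to such signs. It therefore holds in $A$, because it holds in a chart covering its class. The resulting map $R_{<V}\to A_{<V}$ is an isomorphism in each class, by the same proposition.
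\end{proof}

This is the heart of the proof. It already determines $\cA_{\ba,\nu,n}$ up to quasi-isomorphism, by the degree argument of Section~\ref{sec:proof} applied to a minimal model. What remains is needed only for the chain-level statements in Theorem~\ref{thm:A}.

\subsection{Minimal position}\label{sec:min}

In the chart $U$, the negative factors can produce intersection points that cancel in cohomology. To avoid these we keep the negative variables together.

Let $b_0,\dots,b_q$ be positive integers with sum $V$, where $q\ge1$. The space $H=\{\xi\in\C^{q+1}:\sum b_j\xi_j=0\}$ is the universal cover of $(\C^*)^{q+1}/\C^*$, via $y_j=b_je^{\xi_j}$. Put
\[
G(\xi)=\frac1V\sum_j b_je^{\xi_j},\qquad \psi_-=\sum_j b_j(\Re\xi_j)^2 .
\]
Then $W_-=G^V$ and the K\"ahler potential $\psi_-$ descend to $P_-=\{[y]:\sum y_j\ne0\}$. Write $T_-(c)$ and $L_-(c)$ for the thimbles and vanishing cycles of $W_-$.

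\begin{lemma}\label{lem:neg}
Let $\Im c$ be bounded and $\Re c$ sufficiently negative. Then $T_-(c)$ exists. For $0<k<V$, the spheres $L_-(c)$ and $L_-(c+2\pi ik)$ meet transversely, in one point for each subset $I\subset\{0,\dots,q\}$ with $\sum_{j\in I}b_j=k$.
\end{lemma}

\begin{proof}
The function $h(\theta)=\log(\theta/\sin\theta)$ on $(-\pi,\pi)$ is even, non-negative and strictly convex. For $\theta\in(-\pi,\pi)^{q+1}$ with $\sum b_j\theta_j=0$, put
\[
\xi_j=h(\theta_j)+i\theta_j-\rho,\qquad \rho=\frac1V\sum_j b_jh(\theta_j).
\]
This parametrizes a Lagrangian in $H$, since $\sum b_j\,d\Re\xi_j\wedge d\Im\xi_j=-d\rho\wedge\sum b_j\,d\theta_j=0$. On it,
\[
G=\frac{e^{-\rho}}V\sum_j b_j\theta_j\cot\theta_j .
\]
The function $\theta\cot\theta$ is strictly concave, has maximum $1$ at $0$, and tends to $-\infty$ at $\pm\pi$. So $\{G\ge0\}$ is a compact convex body in the coordinates $\theta$, and it lies over $[0,1]$. It is therefore the thimble of $G$ over this segment. Let $\Sigma\subset G^{-1}(0)$ be its boundary.

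The thimble $T_-(c)$ lifts to the thimble of $G$ over the path $r\mapsto r^{1+i\epsilon}$, where $e^{\Re c/V}\le r\le1$ and $\epsilon=\Im c/\Re c$. As $\Re c\to-\infty$, these paths have bounded speed and converge smoothly to $(0,1]$ on compact subsets. Since $G$ is regular along $\Sigma$, their thimbles exist and their vanishing cycles converge smoothly to $\Sigma$.

Put $\tau=2\pi k/V$. The deck transformations that multiply $G$ by $e^{i\tau}$ are the translations $\xi_j\mapsto\xi_j+i(\tau-2\pi m_j)$, where $m\in\Z^{q+1}$ and $\sum b_jm_j=k$. It suffices to show that the translate of $\Sigma$ meets $\Sigma$ in one transverse point if $m$ is the indicator function of a subset, and misses $\Sigma$ otherwise.

Suppose that the translation takes $\theta\in\Sigma$ to $\theta'\in\Sigma$. This means that
\[
\theta'_j=\theta_j+\tau-2\pi m_j,\qquad h(\theta'_j)-h(\theta_j)\ \text{ is independent of }j .
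\]
As $0<\tau<2\pi$, the first condition forces $m$ to be the indicator function of a subset $I$, which is non-empty and proper. By the second condition and strict convexity, $\theta_j$ takes one value $\alpha$ on $I$ and one value $\beta$ off $I$. The equation $G=0$, applied to $\theta$ and to $\theta'$, shows that $\alpha-\beta$ and $\alpha-\beta-2\pi$ both equal $\pm\pi$. So $\alpha-\beta=\pi$. Together with $k\alpha+(V-k)\beta=0$, this gives
\[
\alpha=\pi-\tau/2,\qquad \beta=-\tau/2,\qquad \theta'=-\theta .
\]
Conversely these values satisfy all the conditions, since $\cot\alpha=\cot\beta$ and $h$ is even.

The derivative of $\theta\cot\theta$ has opposite signs at $\alpha$ and $\beta$. So the tangent space of $\Sigma$ at $\theta$ is cut out by $\sum_{j\in I}b_j\dot\theta_j=\sum_{j\notin I}b_j\dot\theta_j=0$, and on it $\dot\xi_j=(h'(\theta_j)+i)\dot\theta_j$. At $\theta'=-\theta$ the same holds with $-h'(\theta_j)$ in place of $h'(\theta_j)$. Since $h'(\theta_j)\ne0$, the two tangent spaces are transverse.
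\end{proof}

\begin{proposition}\label{prop:min}
There is a pairwise transverse Hamiltonian representative basis $L_0,\dots,L_{V-1}$ for which $L_j\cap L_{j+k}$ has exactly $\operatorname{rank}R_k$ points for all $k>0$.
\end{proposition}

\begin{proof}
Put $y=(Z_{p+1},\dots,Z_{d+1})$ and $b=(|a_{p+1}|,\dots,|a_{d+1}|)$. The coordinates $t_1,\dots,t_p,[y]$ identify $\{S_1\cdots S_p\ne0\}\subset E$ with $P^p\times P_-$, and there $W=w_1\cdots w_pW_-$. If $p=d$, the last factor is omitted. Take $c_0$ very negative, and apply Lemma~\ref{lem:pot} to $\sum_{r\le p}|S_r/Z_r|^2+\psi_-$. We get an admissible potential for which $T(c_0),\dots,T(c_{V-1})$ are given by \eqref{eq:thimble}, with $T_-(c)$ as the last factor.

As in Proposition~\ref{prop:chart}, a point of $L(c_j)\cap L(c_{j+k})$ is a tuple of intersection points in the factors, with weights adding up to $k$. Let $l$ be the weight in the last factor. If $l=0$, the point there is the critical point. The two thimbles are transverse at it, since the Hessian of $\log W_-$ maps their non-zero tangent vectors into different rays. If $l>0$, the point lies in $L_-(c)\cap L_-(c+2\pi il)$ with $c=lc_j/k$, and Lemma~\ref{lem:neg} applies.

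So all intersections are transverse. By Proposition~\ref{prop:arcs}(i) and Lemma~\ref{lem:neg}, their number is the coefficient of $z^k$ in
\[
\prod_{r=1}^p\frac{1-z^{\sigma_r}}{(1-z^{a_r})(1-z^{\sigma_{r-1}})}\ \prod_{i>p}(1+z^{|a_i|})
=(1-z^V)\,\frac{\prod_{i>p}(1+z^{|a_i|})}{\prod_{i\le p}(1-z^{a_i})}.
\]
For $k<V$ this coefficient is the rank of $R_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

Use the first $n$ spheres of Proposition~\ref{prop:min}. By Corollary~\ref{cor:algebra}, each Floer complex has the same rank as its cohomology, so the differential vanishes. There is then one intersection point for each monomial, with the same class and degree, and the product is that of $R$.

Consider an $A_\infty$-operation with $l\ge3$ monomial inputs. Its value has class equal to the sum of their classes. By Lemma~\ref{lem:omit}, a generator of that class, if there is one, has degree equal to the sum of their degrees. Since the operation has degree $2-l\ne0$, it vanishes. This gives $\Xi$ with properties (i) and (ii), for any choice of signs of the generators $v_i$.

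For (iii) it suffices to show that $\sum_y\kappa^j(y)\,y$ represents a generator of $A[g_j]$, for we can then choose $v_j$ to be that generator. Since $a_j<V$, there is another positive index, and we reorder so that $j=1$. We use the product potential and the standard complex structure. As boundary condition we take
\[
u(e^{2\pi i\tau})\in L(c(\tau)),\qquad c(\tau)=c_0+2\pi ia_1\tau,\qquad 0<\tau<1,
\]
which is fiberwise Hamiltonian isotopic to the one given by parallel transport.

Let $u$ be a solution of \eqref{eq:section} with limit $y$. The thimbles $T(c(\tau))$ give a homotopy in $U$ from the boundary of $u$ to the loop of $y$. Along $u$, the coordinate $Z_1$ has one simple zero and the other coordinates have none. So $y$ has class $g_1$, and hence $y=(\lambda_1,x_2,\dots,x_d)$. By \eqref{eq:inverse}, the functions $S_r/Z_{d+1}$ have winding number zero along the loop of $y$, so they do not vanish on $u$.

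Thus for $r\ge2$ the function $t_r\circ u$ takes values in $P$. A branch $f$ of $\log w_r(t_r\circ u)$ tends to $0$ at the puncture and has boundary values $f(e^{2\pi i\tau})\in\R_{\ge0}\,c(\tau)$. Since $\arg c(\tau)$ decreases, Stokes' theorem gives
\[
\int_S|f'|^2=\frac12\int_0^1|f(e^{2\pi i\tau})|^2\,d\arg c(\tau)\le0 .
\]
So $f=0$, and $t_r\circ u$ is constant with value $x_r$.

The remaining coordinate satisfies $w_1(t_1\circ u)=e^{c_0}z^{a_1}$, and it takes values in the disc bounded by $\lambda_1$. On that disc $w_1=\zeta^{a_1}$ for a coordinate $\zeta$ which tends to $1$ at $x_1$. The boundary condition then holds exactly when $\zeta=e^{c_0/a_1}z$. So there is exactly one section.

Its linearized operator is a direct sum, over $r\ge2$, of operators on the trivial bundles $T_{x_r}P$ with boundary conditions $T_{x_r}\gamma_r(c(\tau))$. Each summand has index $\deg x_r=0$ and is invertible by \ref{F3}. The section is therefore regular and counts as $\pm1$. This proves (iii). \qed

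\begin{thebibliography}{99}

\bibitem{amorim} L.~Amorim, \emph{The K\"unneth theorem for the Fukaya algebra of a product of Lagrangians}, arXiv:1407.8436.

\bibitem{ako} D.~Auroux, L.~Katzarkov and D.~Orlov, \emph{Mirror symmetry for weighted projective planes and their noncommutative deformations}, Ann. of Math. (2) \textbf{167} (2008), 867--943.

\bibitem{bfk} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019), 235--303.

\bibitem{dkk} C.~Diemer, L.~Katzarkov and G.~Kerr, \emph{Symplectomorphism group relations and degenerations of Landau--Ginzburg models}, arXiv:1204.2233.

\bibitem{fubp} M.~Futaki and K.~Ueda, \emph{Homological mirror symmetry for Brieskorn--Pham singularities}, arXiv:0912.0316.

\bibitem{fu} M.~Futaki and K.~Ueda, \emph{Tropical coamoeba and torus-equivariant homological mirror symmetry for the projective space}, arXiv:1001.4858.

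\bibitem{kerr} G.~Kerr, \emph{Homological mirror symmetry of elementary birational cobordisms}, arXiv:1603.08074.

\bibitem{nu} Y.~Nohara and K.~Ueda, \emph{Homological mirror symmetry for the quintic 3-fold}, arXiv:1103.4956.

\bibitem{seidel} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2008.

\bibitem{sheridan} N.~Sheridan, \emph{On the homological mirror symmetry conjecture for pairs of pants}, arXiv:1012.3238.

\bibitem{zhou} P.~Zhou, \emph{Variation of GIT and variation of Lagrangian skeletons I: flip and flop}, arXiv:2011.03719.

\end{thebibliography}

\end{document}
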